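# A short proof of Koszul duality between non-positive and positive dg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fushimi characterized the locally finite positive dg algebras whose Koszul dual is locally finite, and proved that Koszul duality matches them with the locally finite non-positive dg algebras. We give a short proof of both theorems in full generality. Local finiteness of the dual follows from a length bound and one induction, without using the duality. The duality follows from one biduality lemma, applied twice. The proof needs no homotopy limits or colimits and no density argument.

## 1. The theorems

We work over an arbitrary field $k$, with cohomological grading and right modules. A dg algebra $C$ is

- *locally finite* if every $H^iC$ is finite-dimensional;
- *non-positive* if $H^{>0}C=0$;
- *positive* if $H^{<0}C=0$ and $H^0C$ is semisimple.

Unadorned $\operatorname{Hom}$ and $\operatorname{End}$ are taken in the derived category $\mathcal D(C)$, and $\operatorname{Hom}^\bullet_C$ is the Hom complex. Let $\mathcal D^+_{\rm fd}(C)$ and $\mathcal D^-_{\rm fd}(C)$ consist of the modules whose cohomology is finite-dimensional in each degree and bounded below, respectively above. Put
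$$\operatorname{pvd}C=\mathcal D^+_{\rm fd}(C)\cap\mathcal D^-_{\rm fd}(C),\qquad \operatorname{per}C=\operatorname{thick}(C).$$

Let $C$ be locally finite, and positive or non-positive. Up to isomorphism there is a unique $S_C\in\mathcal D(C)$ whose cohomology is $H^0C/\operatorname{rad}H^0C$, placed in degree $0$ (Lemma 1). The *Koszul dual* and the *Koszul dual functor* are
$$C^!=\mathbf R\!\operatorname{End}_C(S_C),\qquad \Phi_C=\mathbf R\!\operatorname{Hom}_C(-,S_C).$$
For a positive dg algebra $A$, let $\mathcal H_A$ be the extension closure of $\operatorname{add}A$. Let $\operatorname{per}(A)^{\le0}$ be the extension closure of the subcategories $\Sigma^n\mathcal H_A$, $n\ge0$.

**Theorem A** (Fushimi [F, Theorems 1 and 4.5]). *For a locally finite positive dg algebra $A$, the following are equivalent.*

1. *$\mathcal H_A$ has an injective cogenerator.*
2. *$A^!$ is locally finite.*
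3. *$\operatorname{pvd}A$ is Hom-finite.*
4. *$\operatorname{Hom}(X,Y)$ is finite-dimensional for all $X\in\mathcal D^+_{\rm fd}(A)$ and $Y\in\operatorname{pvd}A$.*
5. *$\operatorname{End}(S_A)$ is finite-dimensional.*
6. *The pair $\big(\operatorname{per}(A)^{\le0},\ \{X\in\mathcal D^+_{\rm fd}(A)\mid H^{<0}X=0\}\big)$ is a $t$-structure on $\mathcal D^+_{\rm fd}(A)$ with heart $\mathcal H_A$.*

Such an algebra is called *pvd-finite*. We take (5) as the definition.

**Theorem B** (Fushimi [F, Theorems 2, 3 and 4.14]). *Let $C$ be a locally finite non-positive (resp. pvd-finite positive) dg algebra, and put $E=(C^!)^o$.*

*(a) $E$ is pvd-finite positive (resp. locally finite non-positive).*

*(b) $\Phi_C$ induces a triangle equivalence*
$$\mathcal D^-_{\rm fd}(C)\xrightarrow{\sim}\mathcal D^+_{\rm fd}(E)^o\qquad\big(\text{resp. }\ \mathcal D^+_{\rm fd}(C)\xrightarrow{\sim}\mathcal D^-_{\rm fd}(E)^o\big).$$
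*It sends $C$ to $S_E$ and $S_C$ to $E$. It restricts to equivalences $\operatorname{per}C\simeq(\operatorname{pvd}E)^o$ and $\operatorname{pvd}C\simeq(\operatorname{per}E)^o$.*

*(c) The natural map $C\to(E^!)^o$ is a quasi-isomorphism. The assignment $C\mapsto(C^!)^o$ gives mutually inverse bijections between the quasi-isomorphism classes of the two kinds of dg algebras.*

### Previous work

Koszul duality for augmented dg categories is due to Keller [Ke, §10]. For positive $A$, Keller and Nicolás constructed $S_A$ and proved that $\Phi_A$ is fully faithful on $\operatorname{per}A$, using limits over truncation towers [KN, Proposition 6.4]. Booth proved double duality for augmented locally finite non-positive dg algebras with local $H^0$ [Bo, Theorem 4.2.8]. Related reflexivity results appear in [BGO].

The only proof of Theorems A and B known to me is that of [F]. There the hard implication (5)⇒(2) is deduced from Theorem B. The proof of Theorem B uses:

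- a decomposition result for modules over positive dg algebras (Proposition 3.5);
- two recognition criteria for $\mathcal D^\pm_{\rm fd}$ (Proposition 3.6);
- a comparison of homotopy limits and colimits, for full faithfulness (Lemma 4.3);
- an argument with wide subcategories, to identify $\Phi_A(A)$;
- a lifting of towers, for density.

The later paper [F2, §3] treats the non-positive direction over a complete local base, again by homotopy limits.

### What is new

The contribution of this note is the proof. It replaces all five steps above by three observations.

- The number $\dim\operatorname{End}(S_A)$ bounds the length of every essential extension of $A$ in $\mathcal H_A$. A longest one is injective, and an induction on degree then gives Hom-finiteness. So (1)–(5) are equivalent for reasons independent of the duality (§3).
- If an endomorphism $f$ of $S_C$ vanishes on cohomology, then $1-f$ is invertible. This identifies $S_C$, as an $E$-module, with $S_E$, before anything is known about full faithfulness (Lemma 4).
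- The situation is then symmetric in $C$ and $E$. One biduality lemma, whose conclusion is its own hypothesis with $C$ and $E$ exchanged, gives an explicit quasi-inverse (Lemma 5).

The argument also gives an explicit bound on $\dim H^{-n}(A^!)$ (§6).

Several ideas are borrowed. The triangle relating $S_A$ to the injective envelope of $A$ occurs in [F, Proposition 3.9]. Maximal essential extensions go back to Eckmann and Schopf [ES]. Lemma 5 combines the pattern of classical Morita duality with the "way-out" argument of [Ha, I.7]. No result of [F] or [F2] is used.

## 2. Background

From now on all dg algebras are locally finite. We give $C$ the *sign* $\varepsilon=+1$ if it is positive and $\varepsilon=-1$ if it is non-positive. If it is both, either sign may be chosen.

We use the existence of h-projective and h-injective resolutions [Ke, §3], the splitting of idempotents in $\mathcal D(C)$, and the following two published facts.

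**(T) Truncation.** For $X\in\mathcal D(C)$ and $m\in\mathbb Z$ there is a triangle $X'\to X\to X''\to\Sigma X'$, a *truncation at $m$*, such that

- $H^iX'\cong H^iX$ and $H^iX''=0$ when $\varepsilon i\ge m$;
- $H^iX\cong H^iX''$ and $H^iX'=0$ when $\varepsilon i<m$.

Moreover, $\operatorname{Hom}(Y,Z)=0$ if $Y$ has cohomology only in degrees with $\varepsilon i\ge m$, and $Z$ only in degrees with $\varepsilon i<m$.

For $\varepsilon=-1$ this is the standard $t$-structure, whose heart is identified with $\operatorname{Mod}H^0C$ by $H^0$ [HKM]. For $\varepsilon=+1$ it is [KN, Corollary 5.1].

**(H) The heart** [KN, Theorem 8.1]. If $A$ is positive, then $\mathcal H_A$ is the heart of a bounded $t$-structure on $\operatorname{per}A$. It is a length category whose simple objects are the indecomposable summands of $A$. As in any heart, $\operatorname{Ext}^1_{\mathcal H_A}(X,Y)=\operatorname{Hom}(X,\Sigma Y)$.

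These facts are already needed to state the theorems, and they hold whether or not $A$ is pvd-finite.

To treat both signs at once, put
$$\mathcal F^m=\mathcal F^m(C)=\{X\mid \dim H^iX<\infty\text{ for all }i,\ \ H^iX=0\text{ for }\varepsilon i<m\},\qquad \mathcal F=\bigcup_m\mathcal F^m.$$
Thus $\mathcal F$ is $\mathcal D^+_{\rm fd}(C)$ for $\varepsilon=+1$ and $\mathcal D^-_{\rm fd}(C)$ for $\varepsilon=-1$. It is a thick subcategory containing $\operatorname{per}C$ and $\operatorname{pvd}C$. Write $X\langle m\rangle=\Sigma^{-\varepsilon m}X$, so that $\mathcal F^n\langle m\rangle=\mathcal F^{n+m}$.

A *stalk* is a module whose cohomology is finite-dimensional and concentrated in degree $0$. The next lemma is essentially in [KN, §5]. We include its proof.

**Lemma 1.** *(a) For stalks $M,N$, the map $\operatorname{Hom}(M,N)\to\operatorname{Hom}_{H^0C}(H^0M,H^0N)$ is surjective. It is bijective if $\varepsilon=-1$. In particular, a stalk is determined up to isomorphism by its $H^0$.*

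*(b) The stalk $S=S_C$ exists, the stalks form the extension closure of $\operatorname{add}S$, and $\operatorname{pvd}C=\operatorname{thick}(S)$.*

*Proof.* By (T), each object of $\operatorname{pvd}C$ is an iterated extension of shifted stalks. So the last assertion follows from the others. For $\varepsilon=-1$, these follow from the description of the heart and from composition series.

Let $\varepsilon=+1$ and $R=H^0C$. Truncating $C$ at $1$ produces $S$. For $Q\in\operatorname{add}C$ and any $X$ we have $\operatorname{Hom}(Q,X)=\operatorname{Hom}_R(H^0Q,H^0X)$. Since $H^0M$ is projective over $R$, there is therefore a morphism $p\colon Q\to M$, with $Q\in\operatorname{add}C$, that is bijective on $H^0$. Its fibre lies in $\mathcal F^1$, so every morphism $Q\to N$ factors through $p$ by (T). This proves (a).

If $h=\dim H^0M$, then $H^0M$ is a summand of $R^h=H^0(S^h)$. By (a), the inclusion and projection lift to morphisms $M\to S^h\to M$ with invertible composite. So $M$ is a summand of $S^h$. ∎

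By (T) we have
$$\operatorname{Hom}(X,\Sigma^iS)=0\qquad\text{if }X\in\mathcal F^m\text{ and }-\varepsilon i<m.\tag{2.1}$$

## 3. Finiteness

**Lemma 2.** *Let $C$ have either sign. Suppose there is a triangle $I\to S\to K\to\Sigma I$ with $I\in\operatorname{per}C$ and $K\in\mathcal F^1$. Then $\operatorname{Hom}(X,Y)$ is finite-dimensional for all $X\in\mathcal F$ and $Y\in\operatorname{pvd}C$.*

*Proof.* The class $\mathcal X=\{X\mid\dim\operatorname{Hom}(X,S)<\infty\}$ is closed under extensions and summands. It contains all shifts of $C$, hence $\operatorname{per}C$. It contains $\mathcal F^1$ by (2.1).

Suppose that $\mathcal F^{m+1}\subseteq\mathcal X$. Then $I\langle m\rangle$ and $K\langle m\rangle$ lie in $\mathcal X$, hence so does $S\langle m\rangle$. By Lemma 1(b), so does $M\langle m\rangle$ for every stalk $M$. Truncation at $m+1$ exhibits any object of $\mathcal F^m$ as an extension of such an $M\langle m\rangle$ by an object of $\mathcal F^{m+1}$. Thus $\mathcal F^m\subseteq\mathcal X$.

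By descending induction, $\mathcal F\subseteq\mathcal X$. The claim follows because $\mathcal F$ is stable under shifts and $\operatorname{pvd}C=\operatorname{thick}(S)$. ∎

### Proof that (1)–(5) are equivalent and follow from (6)

By (H), $A$ is a semisimple object of $\mathcal H=\mathcal H_A$ that contains every simple object. An *essential extension* of $A$ is an object $X\supseteq A$ of $\mathcal H$ with socle $A$. We use an auxiliary condition:

> (∗) The essential extensions of $A$ have bounded length.

Let $X$ be an essential extension. Every morphism $A\to X$ lands in the socle, so
$$H^0X=\operatorname{Hom}(A,X)\cong\operatorname{Hom}(A,A)=H^0A$$
as $H^0A$-modules. Also $\mathcal H\subseteq\mathcal F^0$. By Lemma 1(a), truncation at $1$ therefore gives a triangle
$$X'\to X\to S\to\Sigma X',\qquad X'\in\mathcal F^1,\qquad H^iX'\cong H^iX\ \text{ for } i\ge1.\tag{3.1}$$

**(5)⇒(∗).** For $i\ne0$, the functor $\operatorname{Hom}(-,\Sigma^iS)$ vanishes on $A$, hence on $\mathcal H$. So $\operatorname{Hom}(-,S)$ is exact on $\mathcal H$. It is nonzero on each simple object, since it sends the summand of $A$ defined by an idempotent $e\neq0$ to $(H^0A)e$. By (3.1) and (2.1), the map $\operatorname{End}(S)\to\operatorname{Hom}(X,S)$ is surjective. Hence
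$$\operatorname{length}X\ \le\ \dim\operatorname{Hom}(X,S)\ \le\ \dim\operatorname{End}(S).\tag{3.2}$$

**(1)⇒(∗).** Embed $A$ in an injective object $J$. The embedding extends to a morphism $X\to J$. This is a monomorphism, because its kernel meets the socle trivially. So $\operatorname{length}X\le\operatorname{length}J$.

**(∗)⇒(1) and (4).** Let $I$ be an essential extension of $A$ of maximal length. Consider an exact sequence $0\to I\to Z\to L\to0$ with $L$ simple. By maximality, the socle of $Z$ is larger than $A$. So $Z$ has a simple subobject not contained in $I$, and this subobject splits the sequence. Thus $\operatorname{Ext}^1_{\mathcal H}(L,I)=0$ for all simple $L$, and $I$ is injective by induction on length.

The socle of any $Y\in\mathcal H$ embeds in some $I^r$, and this embedding extends to a monomorphism $Y\to I^r$. This proves (1).

Moreover, $H^1I=\operatorname{Ext}^1_{\mathcal H}(A,I)=0$. So in (3.1) for $X=I$ we have $\Sigma I'\in\mathcal F^1$. Lemma 2 gives (4).

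**(4)⇒(3)⇒(2)⇒(5).** These are immediate, since $S\in\operatorname{pvd}A$ and $H^i(A^!)=\operatorname{Hom}(S,\Sigma^iS)$.

**(6)⇒(4).** Decomposing $S$ with respect to the $t$-structure in (6) gives a triangle as in Lemma 2. ∎

The remaining implication (5)⇒(6) is proved in §5 and is not used before then.

**Corollary 3.** *Let $C$ have either sign, and suppose that $\operatorname{End}(S_C)$ is finite-dimensional (this is automatic for $\varepsilon=-1$). Then $\operatorname{Hom}(X,\Sigma^iS_C)$ is finite-dimensional for all $X\in\mathcal F(C)$ and all $i$.*

*Proof.* For $\varepsilon=+1$ this is (5)⇒(4). For $\varepsilon=-1$, the canonical morphism $C\to S_C$ is surjective on $H^0$. So its cone lies in $\mathcal F^1$, and Lemma 2 applies. ∎

## 4. Duality

Let $C$ be as in Theorem B, with sign $\varepsilon$. Choose an h-projective representative $P$ of $S=S_C$. We take $C^!=\operatorname{Hom}^\bullet_C(P,P)$ and $E=(C^!)^o$. Then $P$ is a right dg $C\otimes E$-module, and $\Phi_C=\mathbf R\!\operatorname{Hom}_C(-,P)$.

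**Lemma 4.** *The dg algebra $E$ is locally finite of sign $-\varepsilon$, and $P\cong S_E$ in $\mathcal D(E)$.*

*Proof.* The space $H^iE=\operatorname{Hom}(S,\Sigma^iS)$ is finite-dimensional by Corollary 3, and it vanishes for $-\varepsilon i<0$ by (2.1). Put $\Lambda=\operatorname{End}(S)=(H^0E)^o$ and $\bar R=H^0C/\operatorname{rad}H^0C$. By Lemma 1(a), the algebra map
$$\pi\colon\Lambda\longrightarrow\operatorname{End}_{H^0C}(H^0S)=\bar R$$
is surjective. If $\varepsilon=-1$ it is bijective, so that $H^0E$ is semisimple. Hence $E$ has sign $-\varepsilon$ in both cases.

If $\pi(f)=0$, then $1-f$ is the identity on cohomology, so it is invertible in $\Lambda$. Thus the ideal $\ker\pi$ lies in $\operatorname{rad}\Lambda$. Equality holds because $\bar R$ is semisimple.

The algebra $\Lambda$ acts on $H^0P=\bar R$ by left multiplication through $\pi$. So, as an $E$-module, $P$ is a stalk with cohomology $H^0E/\operatorname{rad}H^0E$. By Lemma 1(a), $P\cong S_E$. ∎

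Choose an h-injective resolution $q\colon P\to U$ over $C\otimes E$. Restriction to $C$ has the left adjoint $-\otimes_kE$, which preserves acyclic modules. So $U$ is h-injective over $C$, and likewise over $E$. We have reached a situation that is symmetric in $C$ and $E$:

> (S) $C$ and $E$ are locally finite of opposite signs. The dg $C\otimes E$-module $U$ is h-injective over each of them. It represents $S_C$ in $\mathcal D(C)$ and $S_E$ in $\mathcal D(E)$.

In situation (S), the functors
$$\Phi=\operatorname{Hom}^\bullet_C(-,U),\qquad\Psi=\operatorname{Hom}^\bullet_E(-,U)$$
preserve quasi-isomorphisms. They therefore define contravariant triangle functors between $\mathcal D(C)$ and $\mathcal D(E)$. Evaluation gives a morphism of triangle functors
$$\eta_X\colon X\to\Psi\Phi X,\qquad\eta_X(x)(f)=(-1)^{|x||f|}f(x).$$
Let $\lambda\colon E\to\Phi U$ and $\rho\colon C\to\Psi U$ be the two action maps. They are the module maps sending $1$ to $\mathrm{id}_U$.

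**Lemma 5.** *In situation (S), suppose that $\lambda$ is a quasi-isomorphism. Then:*

*(a) $\Phi\,\mathcal F^m(C)\subseteq\mathcal F^m(E)$ for all $m$;*

*(b) $\eta_X$ is a quasi-isomorphism for all $X\in\mathcal F(C)$;*

*(c) $\rho$ is a quasi-isomorphism.*

*Proof.* (a) We have $H^i\Phi X=\operatorname{Hom}(X,\Sigma^iS_C)$, and $\dim\operatorname{End}(S_C)=\dim H^0E<\infty$. Apply Corollary 3 and (2.1).

(b) The composite $\Psi(\lambda)\circ\eta_U\colon U\to\Psi E=U$ is the identity, so $\eta_U$ is a quasi-isomorphism. Hence $\eta$ is invertible on $\operatorname{thick}(S_C)=\operatorname{pvd}C$.

Now let $X\in\mathcal F(C)$ and fix $i$. Take a truncation $X'\to X\to X''$ at some $m>|i|+1$. Then $X''\in\operatorname{pvd}C$ and $X'\in\mathcal F^m(C)$. By (a), and by (2.1) applied to $E$,
$$H^j\Psi\Phi X'=\operatorname{Hom}(\Phi X',\Sigma^jS_E)=0\qquad\text{for }|j|<m.$$
So neither $X'$ nor $\Psi\Phi X'$ has cohomology in degrees $i$ and $i+1$. The horizontal maps in the commutative square
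$$\begin{array}{ccc}H^iX&\longrightarrow&H^iX''\\ \downarrow&&\downarrow\\ H^i\Psi\Phi X&\longrightarrow&H^i\Psi\Phi X''\end{array}$$
are therefore bijective. The right vertical map $H^i\eta_{X''}$ is bijective, hence so is $H^i\eta_X$.

(c) Under the identification $\Phi C=U$ we have $\rho=\eta_C$. Since $C\in\mathcal F(C)$, part (b) applies. ∎

### Proof of Theorem B

For the module $U$ constructed above, $\Phi\cong\Phi_C$. Consider the maps
$$E\xrightarrow{\ \lambda\ }\operatorname{Hom}^\bullet_C(U,U)\xrightarrow{\ q^*\ }\operatorname{Hom}^\bullet_C(P,U).$$
Since $q$ is $E$-linear, their composite is $q_*\colon\operatorname{Hom}^\bullet_C(P,P)\to\operatorname{Hom}^\bullet_C(P,U)$. The maps $q_*$ and $q^*$ are quasi-isomorphisms, because $P$ is h-projective and $U$ is h-injective over $C$. Hence $\lambda$ is a quasi-isomorphism.

So Lemma 5 applies. By its part (c), it also applies with $C$ and $E$ exchanged. Thus $\Phi$ and $\Psi$ are mutually quasi-inverse dualities between $\mathcal F(C)$ and $\mathcal F(E)$, and they match $\mathcal F^m(C)$ with $\mathcal F^m(E)$.

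We have $\Phi C=U\cong S_E$ and $\Phi S_C\cong\Phi U\cong E$. Taking thick closures and using Lemma 1(b) gives the two restricted equivalences. This proves (b).

The map $\rho$ is a quasi-isomorphism of dg algebras $C\to\operatorname{Hom}^\bullet_E(U,U)^o$, and its target is a model of $(E^!)^o$. In particular, $\operatorname{End}(S_E)\cong(H^0C)^o$ is finite-dimensional. With Lemma 4, this proves (a) and the first assertion of (c).

Finally, restriction along a quasi-isomorphism of dg algebras preserves the module $S$, by Lemma 1(a). It also preserves derived endomorphism algebras up to quasi-isomorphism. So $C\mapsto(C^!)^o$ is well defined on quasi-isomorphism classes, and we have just shown that it is an involution. ∎

## 5. End of the proof of Theorem A

**(5)⇒(6).** Put $B=(A^!)^o$. The standard $t$-structure restricts to $\mathcal F(B)=\mathcal D^-_{\rm fd}(B)$. Its aisle is $\mathcal F^0(B)$. Its heart $\mathcal M$ is the category of stalks, which is the extension closure of $\operatorname{add}S_B$. Its coaisle is the extension closure of the $\Sigma^{-n}\mathcal M$, $n\ge0$.

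The duality $\Psi\colon\mathcal F(B)^o\to\mathcal F(A)$ of §4 sends $S_B$ to $A$ and reverses shifts. So it carries the heart onto $\mathcal H_A$ and the coaisle onto $\operatorname{per}(A)^{\le0}$. It carries the aisle onto $\mathcal F^0(A)$. A duality transports a $t$-structure to a $t$-structure, exchanging aisle and coaisle. This gives (6). ∎

## 6. A quantitative by-product

Counting dimensions in Lemma 2 makes (5)⇒(2) effective.

**Proposition 6.** *Let $A$ be pvd-finite, and put $a_j=\dim H^jA$ and $e_n=\dim H^{-n}(A^!)$. Then*
$$e_n\le e_0\sum_{j=1}^n a_{j+1}\,e_{n-j}\qquad(n\ge1).$$

*Proof.* The function $d(X)=\dim\operatorname{Hom}(X,S)$ is subadditive on triangles and vanishes on $\mathcal F^1$, and $d(\Sigma^nS)=e_n$. Take the triangle $I\to S\to K$ of §3, with $I$ a longest essential extension of $A$. By (3.2), $I$ has length at most $e_0$. Hence $\dim H^jK=\dim H^{j+1}I\le e_0a_{j+1}$ for $j\ge1$.

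For $n\ge1$ we have $d(\Sigma^nI)=0$. By the proof of Lemma 1, a stalk with $h$-dimensional cohomology is a summand of $S^h$. Truncating $K$ repeatedly therefore gives
$$e_n\le d(\Sigma^nK)\le\sum_{j=1}^n\dim H^jK\cdot e_{n-j}\le e_0\sum_{j=1}^na_{j+1}e_{n-j}.\qquad∎$$
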